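\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sT}{\mathsf{t}}
\newcommand{\sB}{\mathsf{b}}
\newcommand{\sL}{\mathsf{l}}
\newcommand{\sR}{\mathsf{r}}
\newcommand{\sq}{\square}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\W}{\mathbf{WDblCat}_{\mathbf{st}}}
\newcommand{\shp}[1]{\begin{tikzpicture}[scale=.45,baseline=-.5ex]
  \draw[rounded corners] (-1,-1) rectangle (1,1);
  \foreach \p in {#1} \draw (0,0) -- (\p:1);
  \fill (0,0) circle (.16);
\end{tikzpicture}}

\title{Cell shapes for doubly weak double categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

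\begin{abstract}
  We study which shapes of 2-cell suffice to present doubly weak double
  categories as the algebras of a monad. For every set of shapes that
  contains the square, we identify doubly weak double categories with
  the algebras satisfying a tidiness condition, and we give a
  combinatorial criterion, necessary and sufficient, for tidiness to be
  automatic. We solve the criterion in closed form for three classes of
  sets. One class consists of all sets containing the square and the
  monogons, which settles a question raised by Fairbanks and Shulman. We
  also show that the least number of shapes giving monadicity is four,
  and that deciding monadicity for a finite set of shapes is NP-hard.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem of choosing shapes}

A doubly weak double category, as defined by Fairbanks and
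Shulman~\cite{FS}, has horizontal and vertical 1-cells whose composition
is associative and unital only up to isomorphism. Each of its 2-cells is
bounded by four paths of 1-cells. The lengths of the top, bottom, left
and right paths form the \textbf{shape}
\[ s=(s_\sT,s_\sB;s_\sL,s_\sR)\in\mathbb{N}^4 \]
of the 2-cell. For instance, we have the \textbf{square}
$\sq=(1,1;1,1)$, the two \textbf{bigons} $(1,1;0,0)$ and $(0,0;1,1)$, and
the four \textbf{monogons}, whose boundary is a single 1-cell.

Since every path has a composite, most of these shapes are redundant, and
one would like to work with only a few. Given a set $S$ of shapes, let
$U_S$ be the functor that sends a doubly weak double category to its
objects, its 1-cells, and its 2-cells with shape in $S$. This functor
induces a monad, and we may ask whether the algebras of the monad are
doubly weak double categories again. Four cases are settled in~\cite{FS}.
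\begin{itemize}
\item If $S$ contains every shape, then $U_S$ is monadic
  \cite[Proposition 5.5]{FS}.
\item If $S$ consists of the square and the bigons, the algebras are the
  double bicategories of Verity~\cite{Verity}. Here $U_S$ is not monadic,
  and doubly weak double categories are the algebras satisfying a
  condition that goes back to Verity and is called \emph{tidiness}
  in~\cite[Section 7]{FS}.
\item If $S=\{\sq\}$, the algebras are Garner's cubical bicategories.
  Again $U_S$ is not monadic, and again a tidiness condition repairs it
  \cite[Section 8]{FS}.
\item If $S$ consists of the square and the monogons, then $U_S$ is
  monadic \cite[Corollary 9.4]{FS}.
\end{itemize}
In \cite[Remark 9.6]{FS}, Fairbanks and Shulman consider whether every
set containing these last five shapes gives a monadic functor. They
suggest, without proof, that adjoining $(2,0;0,0)$ gives a counterexample.
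We know of no other work on the question.

\subsection{Recoverable shapes}

We treat all sets $S$ containing the square at once. An algebra has
operations that bracket the boundary of a 2-cell, composing adjacent
1-cells and inserting identities. We call the algebra \emph{tidy} if these
operations are bijections. Theorem~\ref{thm:tidy} says that doubly weak
double categories are exactly the tidy algebras, whatever $S$ may be.

To undo a bracketing, one has to paste coherence cells onto the boundary,
and only those with shape in $S$ are available. Each of them tends to leave
identity 1-cells on the neighbouring sides, which must be removed in turn.
We call a shape \emph{recoverable} if this process can be brought to an
end. Our main result, Theorem~\ref{thm:main}, is that
\begin{quote}
  \emph{if $\sq\in S$, then $U_S$ is monadic if and only if every shape
  in $S$ is recoverable.}
\end{quote}
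This is a statement about tilings, with no equations left to check. We
draw three consequences from it.
\begin{itemize}
\item Monadicity implies three explicit conditions on $S$. These are also
  sufficient for three large classes of sets containing the square
  (Theorem~\ref{thm:class}). In particular, a set containing the square
  and the monogons gives a monadic functor if and only if the following
  holds for each side: if some shape has length at least $2$ there, then
  some such shape is nonempty on the opposite side
  (Corollary~\ref{cor:monogons}).
\item Monogons are not needed, and five shapes are more than enough. Doubly
  weak double categories are monadic over the four shapes with string
  diagrams
  \[ \shp{0,90,180,270}\qquad \shp{0,180}\qquad
     \shp{0,180,270}\qquad \shp{0,90,180} \]
  and over no set of three shapes, with or without the square
  (Theorem~\ref{thm:four}).
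\item For finite sets containing the square, deciding monadicity is
  NP-hard (Theorem~\ref{thm:hard}). So unless $\mathrm{P}=\mathrm{NP}$, no
  efficiently checkable list of conditions covers all of them.
\end{itemize}

The hypothesis $\sq\in S$ cannot be weakened to the existence of a shape
with four nonempty sides (Proposition~\ref{prop:nosquare}). For sets that
omit the square we prove only necessary conditions. We also leave open
whether recoverability is decidable.

\subsection{Outline}

Section~\ref{sec:monad} describes the monad attached to a set of shapes.
Sections~\ref{sec:tidy} and~\ref{sec:recover} prove the two general
theorems. We find the obstructions to recoverability in
Section~\ref{sec:obstruct}, and show in Section~\ref{sec:class} that they
are often the only ones. Section~\ref{sec:four} determines the least
number of shapes, and Section~\ref{sec:limits} contains the two negative
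results.

\section{Computads with prescribed shapes}\label{sec:monad}

The four \textbf{sides} are $\sT,\sB,\sL,\sR$, and $x^*$ denotes the side
opposite $x$. A shape is \textbf{full} if all its coordinates are
positive, and \textbf{subunary} if they are all at most $1$. All our
definitions are invariant under the symmetries of the square, so we often
state things for one side only.

A \textbf{graph} will mean a set of objects with horizontal and vertical
edges between them. A \textbf{boundary} in a graph is a square of four
paths, and the edges of these paths are its \textbf{entries}. An
\textbf{$S$-computad} $X$ is a graph with a set $X(\beta)$ of 2-cells for
each boundary $\beta$ whose shape lies in $S$. When $S=\mathbb{N}^4$ this
is a double computad. We write $\cD X$ for the free strict double category
on $X$ and call its 2-cells \textbf{diagrams}. The vertical composite with
$D$ above $D'$ is $D/D'$, and the horizontal composite is $D|D'$.

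A \textbf{doubly weak double category} is a strict double category whose
horizontal and vertical categories are free on a graph, the edges of which
are called its 1-cells, with a chosen globular isomorphism between each
path of length $0$ or $2$ and a 1-cell. A \textbf{strict functor} is a
double functor preserving 1-cells and the chosen isomorphisms. These form
the category $\W$ of~\cite{FS}, and $U_S$ is the forgetful functor from
$\W$ to $S$-computads.

A \textbf{word} in a graph is an expression built from its edges by formal
binary composites $fg$ and formal identities $1$, subject to no laws.
Erasing brackets and identities \textbf{flattens} a word, or a path of
words, to a path of edges. A word or path of words is \textbf{blank} if its
flattening is empty. A \textbf{bracketing} of a boundary $\beta$ is a
boundary of words that flattens to $\beta$. It is an
\textbf{$S$-bracketing} if its shape lies in $S$. By substitution, a
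bracketing of a bracketing of $\beta$ gives a bracketing of $\beta$.

We use two results of Fairbanks and Shulman. In the second, $K_S$ denotes
the comparison functor from $\W$ to the algebras of the monad induced by
$U_S$, and algebras for $S=\{\sq\}$ are called \textbf{cubical
bicategories}.

\begin{thm}[{\cite[Corollary 5.7, Lemma 8.1, Proposition 8.5]{FS}}]
\label{thm:FS}\hfill
\begin{enumerate}
\item The free doubly weak double category $FX$ on a double computad $X$
  has the words in $X$ as its 1-cells. Its 2-cells with boundary $\gamma$
  are the diagrams whose boundary is the flattening of $\gamma$, composed
  as in $\cD X$.
\item The functor $K_{\{\sq\}}$ is fully faithful. Its essential image
  consists of the cubical bicategories in which composing with an identity
  square, on any of the four sides, is a bijection for each boundary.
\end{enumerate}
\end{thm}

Regarding an $S$-computad as a double computad is left adjoint to
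discarding the other shapes. Hence the monad induced by $U_S$ is $T=U_SF$,
and a 2-cell of $TX$ is a pair $(D,\gamma)$ of a diagram and an
$S$-bracketing of its boundary. In a $T$-algebra $A$, such a pair has a
\textbf{value}
\[ [D]_\gamma\in A(\bar\gamma), \]
where $\bar\gamma$ is obtained by evaluating each word of $\gamma$ to a
1-cell of $A$. The algebra laws say that a 2-cell with its trivial
bracketing is its own value, and that a value may be computed in stages,
by first evaluating compatibly bracketed subdiagrams.

If $G$ is a graph, then $\cD G$ contains only identities, so $TG$ has at
most one 2-cell with any given boundary.

\begin{defn}
  A \textbf{tile} over $G$ is the boundary of a 2-cell of $TG$. Thus it is
  a boundary of words, with shape in $S$, in which two opposite sides have
  the same flattening and the other two are blank. A \textbf{strip} is a
  formal composite of tiles and identities, matched along paths of words
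  by the operations of a strict double category.
\end{defn}

A map of graphs $\varphi\colon G\to A$ into an algebra extends to an
algebra map $TG\to A$. This sends each tile to a 2-cell, which we call a
\textbf{coherence cell}, and each strip $\Sigma$ to a diagram
$\varphi\Sigma$. By the uniqueness just noted, every value of
$\varphi\Sigma$ is the coherence cell on the bracketed boundary of
$\Sigma$.

\section{Tidy algebras}\label{sec:tidy}

We first locate $\W$ among the $T$-algebras. For a boundary $\beta$ in an
algebra $A$ with shape in $S$, and an $S$-bracketing $\gamma$ of it, define
\[ \rho_\gamma\colon A(\beta)\to A(\bar\gamma),\qquad z\mapsto [z]_\gamma. \]
Algebra maps commute with these operations. If $\delta$ is an
$S$-bracketing of $\gamma$, then $\rho_\delta[D]_\gamma=[D]_\delta$, where
on the left $\delta$ is read as a bracketing of $\bar\gamma$.

\begin{defn}
  An algebra is \textbf{separated} if every $\rho_\gamma$ is injective, and
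  \textbf{tidy} if every $\rho_\gamma$ is bijective.
\end{defn}

In a doubly weak double category, $\rho_\gamma$ is composition with an
isomorphism on each side. So $K_SC$ is always tidy.

\begin{thm}\label{thm:tidy}
  If $\sq\in S$, then $K_S$ is an equivalence from $\W$ onto the full
  subcategory of tidy algebras. In particular, $U_S$ is of descent type.
\end{thm}
\begin{proof}
  Keeping only the squares gives a functor $R$ from $T$-algebras to cubical
  bicategories, with $RK_S=K_{\{\sq\}}$. A map $g$ into a separated algebra
  is determined by $Rg$, because it commutes with $\rho_\gamma$ for
  $\gamma$ of square shape. Since $K_{\{\sq\}}$ is fully faithful, so is
  $K_S$.

  Let $A$ be tidy, with structure map $\alpha\colon TA\to A$. Composition
  with an identity square is one of the maps $\rho_\gamma$, so by
  Theorem~\ref{thm:FS} we may identify $RA$ with $K_{\{\sq\}}C$ for some
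  $C$. As $TA=K_SFA$, we have $R\alpha=K_{\{\sq\}}\Phi$ for a strict
  functor $\Phi\colon FA\to C$. Let $\theta\colon A\to U_SC$ be the
  transpose of $\Phi$. It is the identity on objects, 1-cells and squares.
  For $z\in A(\beta)$ and a square bracketing $\gamma$ of $\beta$,
  \[ \rho_\gamma(\theta z)=\Phi(z,\gamma)=\alpha(z,\gamma)=\rho_\gamma(z). \]
  Both $A$ and $K_SC$ are tidy, so $\theta$ is bijective on 2-cells of
  every shape in $S$.

  Now let $Z$ be a 2-cell of $TA$, and $\delta$ a square bracketing of its
  boundary. Since $\Phi$ and $\alpha$ agree on squares,
  \[ \rho_\delta(\Phi Z)=\Phi(\rho_\delta Z)=\alpha(\rho_\delta Z)
     =\rho_\delta(\alpha Z)=\rho_\delta(\theta\alpha Z). \]
  Hence $U_S\Phi=\theta\alpha$. But $U_S\Phi$ is also $T\theta$ followed by
  the structure map of $K_SC$. So $\theta$ is an isomorphism of algebras.
\end{proof}

\section{Recoverable shapes}\label{sec:recover}

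Next we determine when every algebra is tidy. For $s\in S$, let $X_s$ be
the $S$-computad representing 2-cells of shape $s$. It has one 2-cell
$\xi$, whose boundary $\beta_s$ has pairwise distinct entries, called the
\textbf{letters}. We write $G_s$ for its graph.

\begin{defn}\label{defn:recover}
  A \textbf{position} for $s$ is a bracketing of $\beta_s$, of any shape.
  There are two kinds of \textbf{move} from a position $\gamma$.
  \begin{itemize}
  \item \textbf{Pasting} on the top. Choose a strip $\Sigma$ over $G_s$
    whose bottom is the top of $\gamma$ and whose left and right sides are
    blank. Replace the top of $\gamma$ by that of $\Sigma$, and prefix the
    left and right sides of $\Sigma$ to those of $\gamma$. We call the
    bottom of $\Sigma$ its \textbf{inner} side and the top its
    \textbf{outer} side. Pasting on the other three sides is analogous.
  \item \textbf{Regrouping}. Replace $\gamma$ by an $S$-bracketing of
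    $\gamma$.
  \end{itemize}
  The shape $s$ is \textbf{recoverable} if $\beta_s$ can be reached by
  finitely many moves from every position whose shape lies in $S$.
\end{defn}

One direction of the criterion needs no hypothesis on $S$.

\begin{prop}\label{prop:nec}
  If $U_S$ is monadic, then $S$ contains a full shape and every shape in
  $S$ is recoverable.
\end{prop}
\begin{proof}
  Let $X$ consist of two squares with the same boundary, on four distinct
  objects. The automorphism of $FX$ that exchanges them moves only 2-cells
  of full shape. As $U_S$ is faithful, $S$ contains a full shape.

  Fix $s\in S$ and a position $\gamma_0$ with shape in $S$. Let
  $B\subseteq TX_s$ be obtained by deleting the 2-cells $(\xi,\gamma)$ for
  which $\gamma$ is not reachable from $\gamma_0$. We claim that $B$ is a
  subalgebra.

  The number of occurrences of $\xi$ in a diagram is additive under
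  composition, and a diagram with no occurrence is an identity. Composing
  with such an identity either changes nothing or strictly lengthens the
  boundary. Now suppose that a diagram of 2-cells of $B$ has value
  $(\xi,\gamma)$. Exactly one of its 2-cells, say $(D,\gamma')$, involves
  $\xi$, and the others are tiles. So the diagram is built from
  $(D,\gamma')$ by composing with one strip at a time. The flattened
  boundary has length at least that of $\beta_s$ at the start, never gets
  shorter, and ends as $\beta_s$. It follows that $D=\xi$ and that each
  composition is a pasting move. Taking the value is a regrouping. Since
  $\gamma'$ is reachable, so is $\gamma$, which proves the claim.

  By monadicity $B$ is tidy, so its 2-cell $(\xi,\gamma_0)$ is in the image
  of $\rho_{\gamma_0}$. The only possible preimage is $(\xi,\beta_s)$. Thus
  $\beta_s$ is reachable.
\end{proof}

Conversely, a sequence of moves will give a left inverse to $\rho_\gamma$.
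The difficulty is to see that it is also a right inverse, as that equation
cannot be read off from a free algebra. We get it from the next two
lemmas. Their method, padding with identities and then cancelling, is taken
from the proof of \cite[Proposition 8.5]{FS}.

\begin{lem}\label{lem:rebracket}
  Let $\sq\in S$, and let $D,D'$ be diagrams with the same boundary in a
  separated algebra $A$. If $[D]_\gamma=[D']_\gamma$ for one
  $S$-bracketing $\gamma$, then this holds for all of them.
\end{lem}
\begin{proof}
  Let $\delta$ be another $S$-bracketing. By separatedness, we may bracket
  further and assume that $\gamma$ and $\delta$ are both square. In $TA$,
  put $(D,\gamma)$ at the centre of a $3\times3$ grid whose corners are
  square tiles with all entries $1$, and whose other four squares are tiles
  changing each side of $\gamma$ into that of $\delta$. This grid has value
  $(D,\delta^+)$, where $\delta^+$ has $(1w)1$ in place of each side $w$ of
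  $\delta$. The eight tiles do not depend on $D$. Applying the structure
  map, we see that $[D]_{\delta^+}$ is a function of $[D]_\gamma$. Hence
  $[D]_{\delta^+}=[D']_{\delta^+}$, and separatedness gives
  $[D]_\delta=[D']_\delta$.
\end{proof}

In this situation we write $D\approx D'$.

\begin{lem}\label{lem:cancel}
  Let $\sq\in S$, let $A$ be separated, and let $\varphi\colon G\to A$ be
  a map of graphs. Let $\Sigma$ be a strip over $G$ with blank left and
  right sides. If $D,D'$ have the same boundary and
  $\varphi\Sigma/D\approx\varphi\Sigma/D'$, then $D\approx D'$.
\end{lem}
\begin{proof}
  Bracket each side of $\Sigma$, and each remaining side of $D$, into a
  single word. Then $D$ and $D'$ have square values $z$ and $z'$, and
  $\varphi\Sigma$ has as value the coherence square $c$ on a tile
  $(w',w;u,u')$ with $u,u'$ blank. The hypothesis gives $c/z\approx c/z'$.

  Let $c'$ be the coherence square on $(w,w';1,1)$. The diagrams $c'/c/z$
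  and $c'/c/z'$ have equal values when the lower two squares are bracketed
  together. By Lemma~\ref{lem:rebracket}, the same is true when the upper
  two are. The composite of $c'$ and $c$ is the coherence square on
  $(w,w;1u,1u')$, which is a value of the identity diagram on the 1-cell
  $\varphi w$. So these last two values are $\rho_\gamma(z)$ and
  $\rho_\gamma(z')$, where $\gamma$ pads the left side with $1u$ and the
  right side with $1u'$. Hence $z=z'$.
\end{proof}

\begin{thm}\label{thm:main}
  If $\sq\in S$, the following are equivalent.
  \begin{enumerate}
  \item The functor $U_S$ is monadic.
  \item Every $T$-algebra is tidy.
  \item Every shape in $S$ is recoverable.
  \end{enumerate}
\end{thm}
\begin{proof}
  By Theorem~\ref{thm:tidy} and Proposition~\ref{prop:nec}, it remains to
  show that (3) implies (2). Let $\beta$ be a boundary of shape $s\in S$ in
  an algebra $A$, classified by $\varphi\colon G_s\to A$. An $S$-bracketing
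  $\gamma$ of $\beta$ lifts along $\varphi$ to a position. Choose a sequence
  of moves from this position to $\beta_s$, ending with a (possibly trivial)
  regrouping. It defines a function
  \[ d\colon A(\bar\gamma)\to A(\beta) \]
  as follows. Start with the given 2-cell, regarded as a diagram. At each
  pasting of a strip $\Sigma$, compose with $\varphi\Sigma$. At each
  regrouping, replace the diagram by its value.

  This construction commutes with algebra maps. In $TX_s$ it takes
  $(\xi,\gamma)$ to $(\xi,\beta_s)$, since no move changes the underlying
  diagram. Every $z\in A(\beta)$ is the image of $\xi$ under an algebra map
  $TX_s\to A$, so $d\rho_\gamma(z)=z$. As $\beta$ and $\gamma$ were
  arbitrary, $A$ is separated.

  Now the two lemmas apply. Each step in the definition of $d$ reflects the
  relation $\approx$: pastings do so by Lemma~\ref{lem:cancel}, and
  regroupings by Lemma~\ref{lem:rebracket}. On single 2-cells, $\approx$ is
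  equality. So $d$ is injective, and therefore inverse to $\rho_\gamma$.
\end{proof}

\section{Obstructions}\label{sec:obstruct}

In this section $S$ need not contain the square. A \textbf{corner} is a
pair of adjacent sides. It is \textbf{closed} if some nonzero shape in $S$
vanishes on both of them, and \textbf{open} otherwise.

\begin{defn}
  We consider three conditions on $S$.
  \begin{description}
  \item[Capping] For each side $x$, if some $s\in S$ has $s_x=0$, then some
    $c\in S$ has $c_x=0$ and $c_{x^*}\ge1$.
  \item[Splitting] For each side $x$, if some $s\in S$ has $s_x\ge2$, then
    some $c\in S$ has $c_x\ge2$ and $c_{x^*}\ge1$.
  \item[Ordering] For each subunary $s\in S$, the four sides can be linearly
    ordered with the following property. Let $E(x)$ be the set of sides
    that are earlier than $x$ and form an open corner with it. Whenever
    $E(x)$ is nonempty, $s_x=1$ and some $c\in S$ has $c_x=1$,
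    $c_{x^*}\ge1$, and $c_y=0$ for all $y\in E(x)$.
  \end{description}
\end{defn}

We regard a strip as a fixed expression, and we identify entries that are
joined through identities. A tile is \textbf{nonzero} if its shape is.

\begin{lem}\label{lem:corner}
  Let $\{x,y\}$ be a corner. A strip that contains a nonzero tile contains
  one whose entries on the sides $x$ and $y$ lie on the sides $x$ and $y$
  of the strip.
\end{lem}
\begin{proof}
  Take the corner $\{\sT,\sL\}$ and use induction. In $D/D'$ or $D|D'$, use
  the tile found in $D$ if $D$ contains a nonzero tile. Otherwise every
  entry passes straight through $D$, and the tile found in $D'$ will do.
\end{proof}

We call this a \textbf{corner tile}. If $S$ contains a full shape, then
each $s\in S$ has a \textbf{merged position} of that shape. On each side,
its first entry is $1w$, where the word $w$ contains all the letters of
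that side, and its other entries are $1$.

\begin{lem}\label{lem:last}
  In a sequence of moves from a merged position to $\beta_s$, the last move
  that changes a side $x$ is the pasting of a strip $\Sigma_x$ on that
  side. This strip contains a nonzero tile, and its outer side is that of
  $\beta_s$.

  Order the sides by the times of these moves. If $y$ is adjacent to $x$
  and earlier, then $\Sigma_x$ is empty at $y$, and its corner tile at
  $\{x,y\}$ has a shape $c$ with $c_y=0$ and $c_x\le s_x$. If this corner
  is open, then moreover $c_x\ge1$ and $c_{x^*}\ge1$.
\end{lem}
\begin{proof}
  Every side changes at least once, since no entry of a merged position is
  a letter. A regrouping that changes side $x$ leaves an entry there that is
  not a letter, and so does a pasting on an adjacent side that changes side
  $x$. So the last change is a pasting on $x$, and a strip without nonzero
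  tiles would change nothing.

  If $y$ is earlier, then pasting $\Sigma_x$ does not change side $y$, so
  $\Sigma_x$ is empty there. The bounds on $c_y$ and $c_x$ follow. If the
  corner is open, then $c_x\ge1$. The entries of the tile at $x$ are then
  letters, so its opposite side is nonempty too.
\end{proof}

\begin{prop}\label{prop:three}
  If $U_S$ is monadic, then $S$ satisfies Capping, Splitting and Ordering.
\end{prop}
\begin{proof}
  By Proposition~\ref{prop:nec}, each $s\in S$ has a sequence of moves as in
  Lemma~\ref{lem:last}.

  If $s_\sT=0$, then $\Sigma_\sT$ has empty top and nonempty bottom. A
  composite with this property has a factor with this property, and no
  identity has it. So some tile has it, which gives Capping.

  Suppose that no $c\in S$ has $c_\sT\ge2$ and $c_\sB\ge1$. If all the
  letters on the bottom of a strip lie in one entry, then so do those on its
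  top. Indeed, this holds for tiles and identities, and it is preserved by
  both compositions. Consequently no move separates the top letters of a
  merged position. So $s_\sT\le1$ for all $s\in S$, which gives Splitting.

  For subunary $s$, use the order of Lemma~\ref{lem:last}. If $E(x)$ has one
  element, that lemma provides $c$. If it has two, then both corner tiles
  contain the only outer entry of $\Sigma_x$. So they are the same tile,
  and it vanishes on both sides in $E(x)$.
\end{proof}

\begin{rmk}
  It matters that the order is linear. Let $S$ consist of the square and the
  four subunary shapes with exactly one zero. For $s=\sq$, one can assign
  each corner to one of its sides, going around cyclically, and find a
  suitable shape $c$ for each side. But the last side in a linear order
  would need a bigon, so $U_S$ is not monadic. The cyclic assignment is an
  analogue of the pinwheel of Dawson and Par\'e~\cite{DP}.
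\end{rmk}

\section{Classification}\label{sec:class}

Throughout this section we assume $\sq\in S$. We begin with some ways of
making moves.

Suppose that a strip $\Sigma$ has blank left and right sides, and that its
bottom is a block of consecutive top entries of a position. Place a grid of
square tiles on either side of $\Sigma$, in which the other top entries run
straight through and the side entries of $\Sigma$ cross them. Pasting the
result replaces the block by the top of $\Sigma$, and adds to the left and
right sides as many blanks as $\Sigma$ has there. We call this
\textbf{applying} $\Sigma$ to the block. We can also add a blank at either
end of the top and bottom simultaneously. To do so, paste a column of square
tiles on the left or right, or an identity if that side is empty.

A shape is \textbf{derived} if it is the shape of a composite of identities
and 2-cells with shapes in $S$. A derived shape $m$ is the shape of a strip
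with only blank entries, and those on one side may be prescribed. Add
$m_\sT$ blanks to the top and bottom of a position, and apply such a strip
to the new bottom entries. This increases the shape of the position by $m$.
The same construction shows that derived shapes are closed under addition.
Moreover, any position obtained from a square one by pastings has a derived
shape. So by further pastings that add only blanks, we can multiply its
shape by any positive integer.

An \textbf{$x$-plug} is a derived shape that is nonzero at $x^*$ and
nowhere else.

\begin{lem}\label{lem:plug}
  If $S$ satisfies Capping and both corners containing $x$ are closed, then
  there is an $x$-plug.
\end{lem}
\begin{proof}
  Take $x=\sT$, and nonzero shapes $c=(0,b;0,r)$ and $c'=(0,b';l,0)$ in
  $S$. If $r=0$ or $l=0$, one of them is a plug. Otherwise the composite
  $(lc)|(rc')=(0,lb+rb';0,0)$ is a plug, unless $b=b'=0$. In that case take
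  $d\in S$ with $d_\sT=0<d_\sB$. Then
  $(ld_\sL c)\,|\,(lr\,d)\,|\,(rd_\sR c')$ is a plug.
\end{proof}

A position for $s$ is \textbf{aligned} if it has shape $s$ and each entry
contains exactly one letter. After adding blanks to nonempty sides of an
aligned position, we can regroup to an aligned position without disturbing
the other sides.

\begin{lem}\label{lem:align}
  If $S$ satisfies the three conditions, then an aligned position can be
  reached from every position.
\end{lem}
\begin{proof}
  Regroup to a square position. If $s_\sT\ge2$, take $c$ as in Splitting,
  and add $c_\sB-1$ blanks at the left end of the top. Apply a tile of shape
  $c$ to these blanks and the entry $w$ containing the top letters. Choose
  the outer entries of the tile to be a word in all but the last letter of
  $w$, then that last letter, then blanks. Repeat this on the first of those
  entries, and treat the other sides likewise, until no entry contains two
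  letters.

  Next we empty each side $x$ with $s_x=0$. Given a derived shape $c$ with
  $c_x=0<c_{x^*}$, multiply the shape of the position by $c_{x^*}$. Then
  apply blank strips of shape $c$ to side $x$ until it is empty. Another
  empty side stays empty if it is $x^*$ or if $c$ vanishes on it.

  Suppose $s\ne0$. If $s$ vanishes on two opposite sides, empty those first,
  using Capping. Every remaining side with $s_x=0$ has $s_{x^*}\ge1$, so we
  can empty it using $c=s$. If $s=0$, then Ordering forces every corner to
  be closed, and we use the four plugs. Finally, regroup each remaining
  blank with a neighbouring entry that contains a letter.
\end{proof}

It remains to replace each entry by the bare letter it contains. A
\textbf{horizontal cleaner} is a shape $(1,1;l,r)$ such that any two
horizontal words with the same flattening are the top and bottom of a strip
of that shape with blank left and right sides. Vertical cleaners are defined
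by transposition. Any shape $(1,1;l,r)$ in $S$ is a horizontal cleaner, and
so is any positive multiple $(1,1;kl,kr)$ of a horizontal cleaner, by
stacking. If there is an $\sL$-plug, we can stack copies of a cleaner and
plug their left side. This gives a horizontal cleaner that vanishes at
$\sL$, and that still vanishes at $\sR$ if the original one did.

A side $x$ with $s_x\ge1$ can be \textbf{finished} if, from any aligned
position, pastings on $x$ can replace its entries by their letters while
keeping the empty sides empty. For this it suffices to have a cleaner for
the entries of $x$ that vanishes on each adjacent side on which $s$
vanishes.

\begin{lem}\label{lem:finish}
  Suppose that $S$ satisfies the three conditions and that one of the two
  bigons is a cleaner. If every nonempty side of $s$ can be finished, then
  $s$ is recoverable.
\end{lem}
\begin{proof}
  Say $(1,1;0,0)$ is a cleaner. Reach an aligned position. Finish the left
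  and right sides where nonempty, regrouping to an aligned position after
  each. Then apply the bigon to every top and bottom entry.
\end{proof}

The \textbf{support} of a shape is obtained by replacing its positive
coordinates by $1$.

\begin{thm}\label{thm:class}
  Let $\sq\in S$, and suppose that at least one of the following holds.
  \begin{enumerate}
  \item[(a)] All four corners are closed.
  \item[(b)] $S$ is invariant under exchanging top with bottom, and under
    exchanging left with right.
  \item[(c)] $S$ contains the support of each of its shapes.
  \end{enumerate}
  Then $U_S$ is monadic if and only if $S$ satisfies Capping, Splitting and
  Ordering.
\end{thm}
\begin{proof}
  By Proposition~\ref{prop:three} and Theorem~\ref{thm:main}, we must show
  that the three conditions make every shape recoverable.

  (a) All four plugs exist, so starting from $\sq$ we find that both bigons
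  are cleaners. Hence Lemma~\ref{lem:finish} applies.

  For the other cases we may now assume that some corner is open. Then
  $0\notin S$, by Ordering.

  (b) By symmetry, all corners are open. Ordering for $\sq$, applied to the
  last side, gives a shape such as $(1,n;0,0)$ with $n\ge1$. Composing it
  with its reflection shows that $(1,1;0,0)$ is a cleaner.

  Let $s\in S$ have $s_\sT\ge1$; the other sides are treated in the same
  way. If $s_\sL,s_\sR\ge1$, the top can be finished using $\sq$. Otherwise
  $s_\sB\ge1$, since no corner is closed. We then finish the top by pasting
  a tile of shape $(s_\sB,s_\sT;s_\sL,s_\sR)$, followed by one of shape $s$.
  Again Lemma~\ref{lem:finish} applies.

  (c) Passing to supports, we may take the shapes that close corners to be
  subunary. The same goes for the shapes provided by Ordering, which are
  then cleaners.

  We first show that every nonempty side of every $s\in S$ can be finished,
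  by finding a cleaner. We may assume that $s$ is subunary and the side is
  $\sB$. If $s_\sT=1$, then $s$ itself is the cleaner. Otherwise, consider
  any $y\in\{\sL,\sR\}$ with $s_y=0$. The corner $\{\sT,y\}$ is closed, by
  $s$. If $\{\sB,y\}$ is also closed, there is a $y$-plug. If it is open,
  then $y\in E(\sB)$, since $\sB\in E(y)$ would force $s_y=1$. So we take
  the cleaner that Ordering provides for $\sB$, or $\sq$ if $E(\sB)$ is
  empty, and plug it where necessary.

  Up to symmetry there are now four cases. In the first three we find a
  bigon that is a cleaner, so that Lemma~\ref{lem:finish} applies.

  \emph{No corner is closed.} Ordering for $\sq$, applied to the last side,
  gives a bigon in $S$.

  \emph{Only $\{\sT,\sL\}$ is closed.} The subunary shape closing it must be
  $(0,1;0,1)$. In its order, $\sT\in E(\sR)$ and $\sL\in E(\sB)$. So for the
  later side $x$ among $\sB$ and $\sR$, the set $E(x)$ has two elements, and
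  $S$ contains a bigon.

  \emph{Both $\{\sT,\sL\}$ and $\{\sT,\sR\}$ are closed, and $\{\sB,\sR\}$
  is open.} In the order for a subunary shape closing $\{\sT,\sR\}$, we have
  $\sR\in E(\sB)$. So some horizontal cleaner vanishes at $\sR$. If
  $\{\sB,\sL\}$ is closed, an $\sL$-plug turns it into a bigon. If not, then
  either $\sL\in E(\sB)$ or $\sB\in E(\sL)$. In the first event
  $(1,1;0,0)\in S$. In the second, some vertical cleaner vanishes at $\sB$,
  and a $\sT$-plug turns it into a bigon.

  \emph{Exactly $\{\sT,\sL\}$ and $\{\sB,\sR\}$ are closed.} We may assume
  that $S$ contains no bigon. It contains $(0,1;0,1)$ and $(1,0;1,0)$, and
  Ordering for these two shapes shows that it contains all four subunary
  shapes with exactly one zero.

  Consider an aligned position with nonempty bottom and right sides. On the
  right, paste a column consisting of a tile $(0,1;1,1)$ above $s_\sR-1$
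  squares. This finishes the right side and adds one blank at the right end
  of the bottom. Then on the bottom, paste the row
  \[ (1,1;0,1)\,|\,\sq\,|\cdots|\,\sq\,|\,(1,0;1,0) \]
  with $s_\sB-1$ squares, whose last tile absorbs that blank. Now the bottom
  and right sides are both finished, and the other two are untouched. By a
  half-turn, the top and left sides can likewise be finished together when
  both are nonempty.

  No $s\in S$ vanishes on both sides of an open corner. Nor does it vanish
  on two opposite sides, for then its support would be a bigon. So $s$ is
  positive at both $\sB$ and $\sR$, or at both $\sT$ and $\sL$; say the
  former. Reach an aligned position. Finish those of the top and left sides
  that are nonempty, together if both are, and regroup. Then finish the
  bottom and right sides together.
\end{proof}

\begin{cor}\label{cor:monogons}
  If $S$ contains the square and the four monogons, then $U_S$ is monadic
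  if and only if $S$ satisfies Splitting.
\end{cor}
\begin{proof}
  The monogons give Capping and close every corner.
\end{proof}

Thus adjoining $(2,0;0,0)$ to these five shapes does destroy monadicity, as
Fairbanks and Shulman expected. Adjoining $(2,1;0,0)$ as well restores it.

\begin{cor}
  If every shape in $S$ is subunary, then $U_S$ is monadic if and only if
  $S$ contains $\sq$ and satisfies Capping and Ordering.
\end{cor}
\begin{proof}
  The only full subunary shape is $\sq$, and Splitting is vacuous. Apply
  Proposition~\ref{prop:nec} and Theorem~\ref{thm:class}(c).
\end{proof}

\section{Four shapes}\label{sec:four}

We can now say how small a presentation can be. The lower bound holds for
all sets of shapes.

\begin{thm}\label{thm:four}
  If $U_S$ is monadic, then $S$ has at least four elements. It is monadic
  for each of
  \begin{gather*}
    \{\sq,\ (0,0;1,1),\ (0,1;1,1),\ (1,0;1,1)\},\\
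    \{\sq,\ (0,1;0,0),\ (0,0;0,1),\ (1,0;1,0)\}.
  \end{gather*}
\end{thm}
\begin{proof}
  Both sets are subunary and satisfy Capping. The first satisfies Ordering
  with the order $\sT,\sB,\sL,\sR$ and $c=(0,0;1,1)$. In the second, every
  corner is closed.

  Suppose that $U_S$ is monadic and $|S|\le3$. Let $e\in S$ be full, and
  apply Lemma~\ref{lem:last} to it. After transposing, we may assume that
  the last side is $\sT$ or $\sB$. Its two corner tiles vanish at $\sL$ and
  at $\sR$ respectively. By Capping, $S$ contains shapes $c,c'$ with
  $c_\sL=0<c_\sR$ and $c'_\sR=0<c'_\sL$. Hence $S=\{e,c,c'\}$, and no shape
  in $S$ vanishes at both $\sL$ and $\sR$.

  Suppose that no shape in $S$ vanishes at $\sT$. Choose $s\in S$ with
  $m=s_\sT$ minimal, and apply Lemma~\ref{lem:last} to $s$. The side $\sT$
  is later than $\sL$ and $\sR$, since otherwise a corner tile would vanish
  at $\sT$. Each of the two upper corner tiles of $\Sigma_\sT$ contains at
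  least $m$ of its $m$ outer entries. So they coincide, giving a shape that
  vanishes at both $\sL$ and $\sR$, a contradiction.

  Thus some shape vanishes at $\sT$, and likewise some shape vanishes at
  $\sB$. By Capping, after a reflection we have $c=(0,+;0,+)$ and
  $c'=(+,0;+,0)$, where $+$ denotes a positive integer. The corner
  $\{\sT,\sR\}$ is then open. By Lemma~\ref{lem:last}, some shape in $S$
  vanishes on one of its two sides and is positive on the other and on the
  opposite of that other. None of $e,c,c'$ does so.
\end{proof}

\section{Limits of the classification}\label{sec:limits}

We end by showing that neither the restriction in Theorem~\ref{thm:class}
nor the hypothesis $\sq\in S$ can simply be removed.

Let $v_1,\dots,v_k,w_1,\dots,w_k,p,W$ be positive integers. For $n\ge0$,
let $o(n)$ be the largest value of $\sum m_iv_i$ over nonnegative integers
$m_i$ with $\sum m_iw_i\le n$. This function is monotone and superadditive.
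We also put $o(-1)=0$. Deciding whether $o(W)\ge p$ is the integer knapsack
problem, which is NP-complete for integers written in binary
\cite{Lueker}, \cite[Problem MP10]{GJ}.

\begin{thm}\label{thm:hard}
  Let $S$ consist of $\sq$, $(2,2;2,2)$, $(0,0;1,1)$, $(1,0;1,1)$, and
  \[ s=(p+1,\,1;\,0,\,W+1),\qquad c_i=(0,\,v_i;\,w_i+1,\,1)
     \quad(1\le i\le k). \]
  Then $S$ satisfies Capping, Splitting and Ordering, but $U_S$ is monadic
  if and only if $o(W)\ge p$. Hence deciding monadicity is NP-hard for
  finite sets of shapes, written in binary, that contain the square.
\end{thm}
\begin{proof}
  Capping is witnessed by $c_1$, $(1,0;1,1)$ and $s$, and Splitting by
  $(2,2;2,2)$. Ordering holds with the order $\sT,\sB,\sL,\sR$ and the
  bigon. Every shape other than $s$ is positive at $\sL$ and $\sR$, so its
  sides can be finished by the square and the bigon. By
  Lemma~\ref{lem:finish} and Theorem~\ref{thm:main}, it remains to decide
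  whether $s$ is recoverable.

  Suppose $\sum m_iw_i\le W$ and $\sum m_iv_i\ge p$. From an aligned
  position, add $p$ blanks at the right end of the top and bottom. Paste a
  tile of shape $s$ on the bottom, with the bottom letter as its outer
  entry. Regroup to shape $s$, keeping one letter in each right entry and
  putting all the top letters in the first top entry. Apply tiles
  $(1,0;1,1)$ on the right until the top has $1+\sum m_iv_i$ entries.

  Now paste a row on the top. It begins with a tile of shape $s$ whose outer
  entries are the top letters, and continues with $m_i$ blank tiles of each
  shape $c_i$. We put identities above these blank tiles to make the heights
  match. This is possible because the height starts at $W+1$, drops by $w_i$
  at each $c_i$, and stays positive. Finally, regroup and finish the right
  side with the bigon.

  Now suppose $o(W)<p$. We make three claims about a strip of shape
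  $(t,b;l,r)$. Subscripts $1$ and $2$ refer to the factors of a composite
  $D_1/D_2$ or $D_1|D_2$.

  (1) \emph{If it contains no tile of shape $s$, then $r\le l$ and
  $b\le t+o(l-r)$, and $r\ge1$ unless $l=0$.} The quantities $l-r$ and $b-t$
  are additive over tiles, which gives the inequalities. No shape in $S$
  vanishes at $\sR$. So by Lemma~\ref{lem:corner}, a strip with $r=0$ has no
  tiles, and then $l=0$.

  (2) \emph{If it contains a tile of shape $s$, then $t+o(l-1)>p$.} This
  holds for $s$ itself, and is inherited from $D_1$ if $D_1$ contains such a
  tile. Otherwise (1) applies to $D_1$, and the induction hypothesis applies
  to $D_2$. In a horizontal composite, $t_2\le t$ and $l_2\le l$. In a
  vertical composite,
  \[ t_2+o(l_2-1)\le t+o(l_1-r_1)+o(l_2-1)\le t+o(l-1), \]
  since either $r_1\ge1$ or $l_1=0$.

  (3) \emph{If $l=0$ and it contains a tile, then $t\ge p+1$. If moreover
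  $t=p+1$, then $1\le r\le W+1$ and $b\le1+o(W+1-r)\le p$.} The first
  assertion holds because the upper left corner tile has shape $s$. We prove
  the second by induction, the case of one tile being clear. If $D_1$ has no
  tile, the composite has the shape of $D_2$; in the horizontal case this
  uses the first assertion. Otherwise the claim holds for $D_1$. In a
  vertical composite, $t_2\le p$ and $l_2=0$, so $D_2$ has no tile. In a
  horizontal composite, $t_2=0$ and $l_2=r_1\le W+1$, so by (2) there is no
  tile of shape $s$ in $D_2$. Then (1) gives $1\le r\le r_1$ and
  \[ b\le 1+o(W+1-r_1)+o(r_1-r)\le 1+o(W+1-r). \]

  Consider a sequence of moves from a merged position to $\beta_s$. Every
  position in it with empty left side has at least $p+1$ top entries.
  Indeed, the pasting that empties the left side adds that many, by (3).
  While the left side stays empty, a regrouping gives shape $s$, a pasting
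  on the top preserves the bound by (3), and other pastings do not shorten
  the top.

  The corner $\{\sT,\sL\}$ is open and $s_\sL=0$. So in
  Lemma~\ref{lem:last}, $\sL$ is earlier than $\sT$. Then $\Sigma_\sT$
  contains a tile and has $l=0$, $t=p+1$ and $b\ge p+1$, contradicting (3).
\end{proof}

Without the square, it can happen that bracketings are invertible but
2-cells cannot be composed.

\begin{prop}\label{prop:nosquare}
  Let $S$ consist of $e=(2,3;2,3)$, the shapes $(n,n;0,0)$ and $(0,0;n,n)$
  for $n=1,2$, and the four \emph{caps}
  \[ (0,2;4,4),\qquad (3,0;4,4),\qquad (4,4;0,2),\qquad (4,4;3,0). \]
  Then $S$ contains a full shape and all its shapes are recoverable. But
  $K_S$ is not an equivalence onto the tidy algebras, and $U_S$ is not
  monadic.
\end{prop}
\begin{proof}
  Each $s\in S$ vanishes on at most two sides, which are opposite if there
  are two. To recover $s$, regroup to shape $e$, paste a cap on each of
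  these sides, and regroup to shape $s$. The tiles $(n,n;0,0)$ and
  $(0,0;n,n)$ can be padded with identities, and they suffice to put each
  letter alone in its own entry.

  Call a composite \emph{thin} if it contains neither a cap nor $e$. Its
  shape is then $(n,n;0,0)$ or $(0,0;n,n)$ for some $n$. Since $2\ne3$, any
  other composite without caps has shape $e$. Call a composite
  \emph{vertically connected} if its top and bottom are joined by a chain of
  entries, each consecutive pair lying on the top and bottom of one 2-cell.
  We claim that \emph{if a composite contains a cap, and its top or bottom
  has length less than $4$, then it is not vertically connected and its left
  and right sides have length at least $4$; and likewise with the directions
  transposed.}

  This holds for the caps. As $S$ is invariant under transposition, it
  suffices to check both statements for $D_1/D_2$. Suppose its top is
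  shorter than $4$. Either $D_1$ contains a cap, or $D_2$ does and has top
  shorter than $4$. The conclusion for that factor implies the conclusion
  for the composite. The bottom is similar. Next suppose its left or right
  side is shorter than $4$. Then a factor containing a cap has top and
  bottom of length at least $4$, and is not horizontally connected. The
  other factor must contain a cap too, or else be thin of shape $(n,n;0,0)$.
  So the same is true of it, and hence of the composite.

  Let $X$ be the double computad with two squares $\xi,\xi'$ side by side,
  on six distinct objects. Let $B\subseteq K_SFX$ omit the 2-cells with
  underlying diagram $\xi|\xi'$. We show that $B$ is a subalgebra. A diagram
  in $B$ whose value is an omitted 2-cell would contain 2-cells over $\xi$
  and over $\xi'$, both of shape $e$. Build it up from the one over $\xi$,
  attaching one composite at a time.

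  Suppose that so far only thin composites have been attached. The next one
  is attached along a side of length $2$ or $3$ that is not blank. In $FX$,
  the side opposite a non-blank side is never blank. So the new composite is
  connected from that side to the opposite one, and by the claim it contains
  no cap. It cannot have shape $e$, so it is thin. Hence the 2-cell over
  $\xi'$ is never attached, a contradiction.

  The algebra $B$ is tidy, because membership in it depends only on
  underlying diagrams. Suppose that its inclusion were the image under $K_S$
  of a strict functor $C\to FX$. This functor is bijective on objects and
  1-cells. So $C$ would have composable squares over $\xi$ and $\xi'$.
  Bracketing their composite to shape $e$ would give a 2-cell of $B$ over
  $\xi|\xi'$, which is impossible.
\end{proof}

\end{document}
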